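# Almost-sure growth rate of non-linear random Fibonacci sequences with arbitrary initial values

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the recurrence $F_{n+2}=|\lambda F_{n+1}\pm F_n|$, where $0<\lambda<2$ and the signs are independent, equal to $+$ with probability $p$. Janvresse, Rittaud and de la Rue proved that all initial values give the same almost-sure growth rate when $\lambda=2\cos(\pi/k)$ and $p>1/k$, and found that the initial values matter below this threshold. We show that such a dependence is exceptional. If $\lambda$ is rational and different from $1$, or more generally algebraic but not an algebraic integer, then for every $0<p<1$ there is a single almost-sure rate, valid for every choice of initial values and given by an integral formula. Among totally real algebraic numbers, the values $2\cos(\pi/k)$ are the only exceptions. The proof is a rigidity theorem for the stationary laws of the quotient $F_{n+1}/F_n$.

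## 1. Introduction

In a random Fibonacci sequence, a coin decides at each step whether the two preceding terms are added or subtracted. Viswanath [17] computed the almost-sure growth rate for a fair coin. With a multiplier $\lambda$ and a biased coin, the problem has two versions. The linear one, $F_{n+2}=\lambda F_{n+1}\pm F_n$, is a product of i.i.d. matrices and falls under Furstenberg's theory [7]; see also [6]. This article concerns the non-linear one,
$$F_{n+2}=|\lambda F_{n+1}\pm F_n|,\qquad F_0,F_1\ge0,\quad (F_0,F_1)\ne(0,0),\tag{1}$$
where the signs are independent and equal to $+$ with probability $p$. Here the matrix applied at each step depends on the current terms.

Janvresse, Rittaud and de la Rue treated $\lambda=1$ in [10]. In [11] they treated $\lambda\ge2$ and the Hecke values $\lambda_k=2\cos(\pi/k)$, $k\ge3$. The non-linear part of their main theorem says that, for $\lambda=\lambda_k$, $p>1/k$ and any positive initial values, $\frac1n\log F_n$ converges almost surely to a positive constant, the integral of $\log$ against an explicit measure. The proof uses a cancellation rule specific to $\lambda_k$. They also observed that the behaviour for small $p$ depends on the initial values. The other multipliers $\lambda<2$ were left open; the associated continued fractions are studied in [12].

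Call $\lambda\in(0,2)$ *admissible* if it is algebraic and satisfies at least one of the following conditions:

- it is not an algebraic integer;
- it has a Galois conjugate of modulus at least $2$;
- all its conjugates are real, and it is not one of the $\lambda_k$.

Every rational $\lambda\neq1$ in $(0,2)$ is admissible. We prove the following.

**Theorem 1.1.** *Let $\lambda$ be admissible and $0<p<1$. There is a real number $\gamma_{p,\lambda}$ such that, for every choice of initial values in (1),*
$$\frac1n\log F_n\xrightarrow[n\to\infty]{}\gamma_{p,\lambda}=\int_0^\infty\log q\,d\nu(q)\qquad\text{almost surely},$$
*where $\nu$ is any stationary law of the Markov chain $(F_{n+1}/F_n)$. Moreover:*

1. *If $\gamma_{p,\lambda}\ne0$, the stationary law is unique. If $\gamma_{p,\lambda}<0$, it is equivalent to Lebesgue measure.*
2. *The function $p\mapsto\gamma_{p,\lambda}$ is continuous on $(0,1)$, negative for small $p$, and positive for $p\ge1/2$.*

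**Corollary 1.2.** *Let $\lambda\in(0,2)$ be a totally real algebraic number. The sequence (1) has, for every $p\in(0,1)$, an almost-sure growth rate independent of the initial values if and only if $\lambda$ is not one of the $\lambda_k$.*

The result extends, in a slightly weaker form, to generic multipliers.

**Theorem 1.3.** *For $\lambda$ in a dense $G_\delta$ subset of $(0,2)$, every $p\in(0,1)$ and all initial values, $\frac1n\log(F_n+F_{n+1})$ converges almost surely to a constant depending only on $p$ and $\lambda$.*

One would like Theorem 1.1 for all $\lambda\neq\lambda_k$, and we fall short of this. It remains open for transcendental $\lambda$, apart from Theorem 1.3. It also remains open for algebraic integers that have a non-real conjugate and whose conjugates all lie in $\{|z|<2\}$. Unlike the measures of [11], ours are not explicit.

The difficult case is $\gamma_{p,\lambda}<0$. The dynamics of the quotient is then expanding, and a statement about almost all initial values says nothing about a given pair such as $F_0=F_1=1$. One has to exclude all singular stationary laws. This is a rigidity problem of the kind solved for invertible systems by Benoist and Quint [2] and by Brown and Rodriguez Hertz [5].

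Our method is to modify the signs in many blocks of very different lengths. Each modification has a tiny effect, and these effects are tuned to a common scale, where the central limit theorem applies to their sum. The idea of accumulating fluctuations at one scale comes from the dimension theory of self-similar and Furstenberg measures: see Hochman [8], Hochman and Solomyak [9], Kittle's variance summation method [13], and the recent work on exact overlaps [14, 15]. Those papers concern contracting systems with independent maps, and none of their theorems is used here.

### Road map

Section 2 introduces the quotient chain and reduces Theorem 1.1 to a non-concentration estimate and a rigidity theorem. The estimate, which is the only place where arithmetic enters, is proved in Section 3. The coupling argument is in Section 4, and the rigidity theorem is completed in Section 5. Section 6 studies the variations of the exponent, and proves assertion 2 of Theorem 1.1, Theorem 1.3 and Corollary 1.2.

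## 2. The quotient Markov chain

### 2.1. Coding

We write $\lambda=2\cos\theta$ with $0<\theta<\pi/2$, and assume $0<p<1$ unless otherwise stated. The signs are coded by i.i.d. letters $\omega_n\in\{R,L\}$, with $R$ for $+$. Let $v_n=(F_n,F_{n+1})$, and let $x_n\in I:=[0,\pi/2]$ be the polar angle of $v_n$. Then $x_n=f_{\omega_n}(x_{n-1})$, where, in the coordinate $q=\tan x$,
$$f_R:q\mapsto\lambda+1/q,\qquad f_L:q\mapsto|\lambda-1/q|.$$
Both maps are Lipschitz on $I$. They are smooth with non-vanishing derivative, except that $f_L$ has a fold at $\arctan(1/\lambda)$. Put $\Sigma=\{0,\arctan(1/\lambda),\pi/2\}$.

We have $|f_R'|=e^{\varphi_R}$ and $|f_L'|=e^{\varphi_L}$, where
$$\varphi_R(x),\ \varphi_L(x)=-\log\bigl(\sin^2x+(\lambda\sin x\pm\cos x)^2\bigr).$$
Fix $\Lambda\ge1$ bounding these two functions and their derivatives. For a word $w=w_1\dots w_n$, put $f_w=f_{w_n}\circ\dots\circ f_{w_1}$, and let $\mathbb P(w)$ be its probability. With $S_n=\sum_{i=1}^n\varphi_{\omega_i}(x_{i-1})$,
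$$\log\|v_n\|=\log\|v_0\|-S_n/2.\tag{2}$$

From now on stationary measures are viewed on $I$. The *exponent* of a stationary measure $\nu$ is
$$\chi(\nu)=\int\bigl(p\varphi_R+(1-p)\varphi_L\bigr)\,d\nu .$$
We write $\mathbb P_x$ for the chain started at $x$, and $\mathbb P_\nu$ for the two-sided stationary process $(x_n,\omega_n)_{n\in\mathbb Z}$. In the latter case $S_n$ is extended to $n\in\mathbb Z$ by $S_0=0$ and $S_n-S_{n-1}=\varphi_{\omega_n}(x_{n-1})$.

**Lemma 2.1.** *For every $x$, $\mathbb P_x$-almost surely, each limit point of $S_n/n$ is the exponent of some stationary measure.*

*Proof.* This is Breiman's argument [4]. Apply the law of large numbers for bounded martingale differences to $\psi(x_n)-\mathbb E[\psi(x_n)\mid x_{n-1}]$, for $\psi$ in a countable dense subset of $C(I)$. It shows that all limit points of the empirical measures of $(x_n)$ are stationary. The same law shows that $S_n/n$ is asymptotic to the empirical mean of $p\varphi_R+(1-p)\varphi_L$. ∎

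### 2.2. Distortion and minimality

**Lemma 2.2.** *Let $w$ be a word of length $n\ge1$, and let $x_i,S_i$ denote the trajectory of $x$ along $w$. Suppose that $2\Lambda\delta\sum_{i<n}e^{S_i}\le\eta\le1/2$. If $y\in I$ and $|y-x|\le\delta$, the trajectory $y_i,S_i(y)$ of $y$ satisfies*
$$|S_i(y)-S_i|\le\eta,\qquad|y_i-x_i|\le2\delta e^{S_i}\qquad(0\le i\le n).$$
*If also $2\delta e^{S_i}<d(x_i,\Sigma)$ for all $i<n$, then $[x-\delta,x+\delta]\subset I$, the map $f_w$ is smooth on this interval, and $f_w'(y)/f_w'(x)\in[e^{-\eta},e^\eta]$ there.*

*Proof.* The first inequality at time $i$, for all $y$, gives the second by integration. The second, at all times up to $i$, gives the first at time $i+1$. Under the additional hypothesis no intermediate image of the interval meets $\Sigma$. ∎

On $\mathbf P=\mathbb R\cup\{\infty\}$, let $\rho(y)=\lambda-1/y$ and $r(y)=-y$. The two images of $q$ under $f_R$ and $f_L$ are $|\rho(-q)|$ and $|\rho(q)|$. In the parametrization
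$$y=\sin(t+\theta)/\sin t,\qquad t\in\mathbb R/\pi\mathbb Z,\tag{3}$$
the map $\rho$ is the rotation $t\mapsto t+\theta$. The negative half-line is the arc $(\pi-\theta,\pi)$.

**Lemma 2.3.** *For every non-empty open interval $U\subset I$ there is $m$ such that*
$$\bigcup_{|w|\le m}f_w^{-1}(U)=I=\bigcup_{|w|\le m}f_w(U).$$

*Proof.* We first show that a non-empty closed set $Z\subset\mathbf P$, invariant under $r$ and under one of $\rho,\rho^{-1}$, is all of $\mathbf P$. Since $\rho$ is a rotation, $Z$ is invariant under the group $\Gamma=\langle\rho,r\rangle$. This group contains the translation $\rho r\rho^{-1}r:y\mapsto y+2\lambda$. Hence $Z$ contains $Z_0=\overline{\Gamma\infty}$.

The involution $\iota(y)=-1/y$ commutes with $r$ and satisfies $\iota\rho\iota=r\rho^{-1}r$, so it normalizes $\Gamma$. Also $\iota\infty=0=\rho^{-1}\infty$. Thus $Z_0$ is invariant under $\iota$, and under $\rho\iota:y\mapsto y+\lambda$ and its inverse. If $Z_0\ne\mathbf P$, take a complementary interval $(a,b)$ of maximal length. After a translation and a reflection, $0\le a<b$ and $a+b\le\lambda$. Then $ab<1$, so $\iota$ maps $(a,b)$ onto a longer complementary interval, a contradiction. (This last step is the density of finite Rosen fractions [16].)

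Let $\widetilde U=\pm\tan U$. Apply the above to the set of points whose orbit under the semigroup generated by $\rho$ and $r$ avoids $\widetilde U$. Apply it also to the complement of the union of the images of $\widetilde U$ under this semigroup. Both sets are empty, and compactness gives the lemma. ∎

**Lemma 2.4.** *If an ergodic stationary measure $\nu$ has $\chi(\nu)<0$, it is the only stationary measure.*

*Proof.* Under $\mathbb P_\nu$, almost surely $\sum_{i\ge0}e^{S_i}<\infty$ and the empirical measures converge to $\nu$. By Fubini's theorem and Lemma 2.2, there are an open interval $U$ and a set of sequences $\omega$ of positive probability along which the empirical measures of every $y\in U$ converge to $\nu$. Any ergodic stationary measure $\nu'$ charges $U$, by Lemma 2.3. The ergodic theorem for $\nu'$ then gives $\nu'=\nu$. ∎

### 2.3. Reduction of the main theorem

We say that $(\lambda,p)$ satisfies the *non-concentration condition* if there are $A\ge1$ and $\alpha>0$ such that
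$$\mathbb P_x\bigl(|x_n-y|\le e^{-An}\bigr)\le Ae^{-\alpha n}\qquad\text{for all }x,y\in I,\ n\ge1.\tag{NC}$$
By the Markov property, the same bound then holds with $x_n$ replaced by $x_{n'}$ for any $n'\ge n$. In particular, a stationary measure has no atoms and integrates $\log d(\cdot,\Sigma)$. The Borel–Cantelli lemma also gives
$$\log d(x_n,\Sigma)=o(|n|)\qquad\text{almost surely}.\tag{4}$$
This holds under $\mathbb P_x$ as $n\to+\infty$, and under $\mathbb P_\nu$ as $n\to\pm\infty$.

The proofs of the next two statements occupy Sections 3–5.

**Proposition 2.5.** *If $\lambda$ is admissible, (NC) holds for every $p\in(0,1)$.*

**Theorem 2.6.** *Let $\lambda\in(0,2)$ be arbitrary and assume (NC). Then either all stationary measures have exponent $0$, or there is only one stationary measure. A stationary measure with positive exponent is equivalent to Lebesgue measure.*

*Proof of Theorem 1.1, except assertion 2.* By these two statements, all stationary measures have the same exponent $\chi$. Put $\gamma_{p,\lambda}=-\chi/2$. Lemma 2.1 and (2) give $\frac1n\log\|v_n\|\to\gamma_{p,\lambda}$ almost surely, for all initial values. Since $F_n=\|v_n\|\cos x_n$, (4) gives the same limit for $\frac1n\log F_n$. The integral formula follows by integrating
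$$-S_1/2=\log\tan x_0+\log\cos x_0-\log\cos x_1$$
under $\mathbb P_\nu$. Assertion 1 is contained in Theorem 2.6. ∎

## 3. Non-concentration

Let $\lambda$ be admissible, $K=\mathbb Q(\lambda)$ and $p_0=\min(p,1-p)$. We lift the quotient to a Markov chain $(y_n)$ on $\mathbf P$, with $|y_n|=\tan x_n$. From $y$, it moves to $\rho(-y)$ with probability $t(y)$, and to $\rho(y)$ otherwise. Here $t(y)=p$ for $y>0$ and $t(y)=1-p$ for $y<0$; at $0$ and $\infty$ the two moves coincide. The two moves are the maps $g_\pm(y)=\lambda\pm1/y$.

**Lemma 3.1.** *There are $C,c>0$ such that $\mathbb P(y_n=y)\le Ce^{-cn}$ for all $y_0,y\in\mathbf P$ and all $n$.*

By Kronecker's theorem, an algebraic integer whose conjugates all lie in $(-2,2)$ is twice the cosine of a rational multiple of $\pi$. So the next two subsections cover all admissible $\lambda$.

### 3.1. The case of a large conjugate

Suppose that $\lambda$ has a conjugate of modulus at least $2$, or is not an algebraic integer. Embed $K(y_0)$ in a field $\mathbb K$, which is $\mathbb C$ with $|\lambda|\ge2$ in the first case, and some $\mathbb C_\ell$ with $|\lambda|>1$ in the second. We claim that there are a set $V\subset\mathbb K\setminus\{0\}$ and an integer $m$, independent of $y_0$, such that:

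- $g_\pm(V)\subset V$ and $V\cap(-V)=\emptyset$;
- each point of $\mathbb K\cup\{\infty\}$ is sent into $V$ by some composition of $m$ maps $g_\pm$.

In the complex case, take for $V$ the open disc of centre $\lambda$ and radius $1$. Both maps send $\{|y|>1\}\cup\{\infty\}$, which contains $V$, into $V$. Since $g_+(y)+g_-(y)=2\lambda$, we can take $m=2$.

In the $\ell$-adic case, $g_+$ has two fixed points $y_+$ and $y_-=-1/y_+$, with $|y_+|=|\lambda|$. Take for $V$ the closed ball of centre $y_+$ and radius $|2/\lambda|$. On $V$ we have $|g_+(y)-y_+|=|\lambda|^{-2}|y-y_+|$ and $|g_-(y)-g_+(y)|=|2/\lambda|$, while $|2y_+|>|2/\lambda|$. This gives the first property. For the second, $g_-$ maps a small neighbourhood of $y_-$ outside itself, because $g_-(y_-)\ne y_-$. The complement of this neighbourhood is sent into $V$ by a fixed power of $g_+$, which is conjugate to multiplication by a number of absolute value $|\lambda|^{-2}$.

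It follows that $y_{\lfloor n/2\rfloor}\in V$ except with exponentially small probability. In that case $y_n$ determines all the moves after time $\lfloor n/2\rfloor$, since only one of the two candidates $\pm1/(y_i-\lambda)$ for $y_{i-1}$ lies in $V$. A prescribed sequence of such moves has probability at most $(1-p_0)^{n/2}$. This proves Lemma 3.1 in the present case.

### 3.2. The case $\lambda=2\cos(m\pi/k)$

Suppose that $2\le m<k/2$ and $\gcd(m,k)=1$, so that $k\ge5$. By (3), the orbit $\Gamma y_0$ splits into $\rho$-orbits of $k$ points, which we call *cycles*. A cycle not passing through $0$ and $\infty$ has $m$ negative and $k-m$ positive points. The chain moves along a cycle, except that at a point $v$ it may *cross* to the cycle of $-v$, where it arrives at $\rho(-v)$.

*Tree structure.* Since $\lambda^2$ is conjugate to $\lambda_k^2$, there is an embedding $\sigma:K(y_0)\to\mathbb C$ with $\sigma(\lambda)=\pm\lambda_k$. Put $y'=\pm\sigma(y)$ with the same sign, so that $\rho(y)'=\lambda_k-1/y'$. Let $H$ be the set of $y\in\Gamma y_0$ such that $y'$ has negative real part or lies in $i(0,\infty)$. For $y\ne0,\infty$, exactly one of $y$ and $-y$ is in $H$.

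Consider the $k$ images of the closed left half-plane under the powers of $z\mapsto\lambda_k-1/z$. They are discs orthogonal to $\mathbf P$, and by (3) they are based on $k$ arcs with disjoint interiors. So they meet only at endpoints of these arcs. Therefore each cycle has at most one point in $H$, and the cycle through $0$ has none.

If a cycle contains $u\in H$, call the cycle of $-u$ its *parent*. Every crossing goes from a cycle to its parent or to one of its children, and every cycle has at least $k-2\ge3$ children.

Fix the target $y\in\Gamma y_0$ and a cycle $\mathcal C$. At most two children of $\mathcal C$ have $\mathcal C$ or the cycle of $y$ among their descendants, themselves included. Choose another child, reached by crossing at $v_*\in\mathcal C$. Its descendants form a tree which avoids $0$, $\infty$ and $y$, and which the chain can leave only by crossing back at $-v_*$.

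*Escape.* Let $v$ be a point at which a crossing leads down this tree. Let $u_d(v)$ be the probability that the chain, started at $v$, crosses at once and then gets $d$ levels below $v$ before crossing back at $-v$. We claim that $u_d(v)\ge1/3$ whenever $t(v)\ge1/2$.

This is clear for $d=1$. Assume it for $d$, and let $t(v)\ge1/2$. Since $m\ge2$, the cycle of $-v$ has at least two points $v'\ne-v$ with $t(v')\ge1/2$. So the probability $\Pi$ of making a full turn of this cycle without reaching the required depth is at most $4/9$. After a full turn the chain starts another with probability $1-t(-v)=t(v)$. Hence
$$u_{d+1}(v)=t(v)\,\frac{1-\Pi}{1-\Pi\,t(v)}\ge\frac5{14}>\frac13 .$$

Whatever the value of $t(v_*)$, the cycle of $-v_*$ has a point $v'\neq-v_*$ with $t(v')\ge1/2$. So, after crossing at $v_*$, the chain never crosses back with probability at least $1/3$. Let $h(z)$ be the probability that the chain started at $z$ ever visits $y$. We have shown that
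$$h(\rho(-v_*))\le\tfrac23\,h(\rho(v_*)).$$

*Decay.* From any $z\in\mathcal C$, there is a time $i\le k$ at which each of the two states $\rho(\pm v_*)$ is occupied with probability at least $p_0^k$. At one of them, $\sqrt h$ differs from $\sqrt{h(z)}$ by at least $\sqrt{h(z)}/20$. As $h$ is superharmonic,
$$\frac{p_0^k\,h(z)}{400}\le\mathbb E_z\Bigl(\sqrt{h(y_i)}-\sqrt{h(z)}\Bigr)^2\le2\sqrt{h(z)}\Bigl(\sqrt{h(z)}-\mathbb E_z\sqrt{h(y_i)}\Bigr).$$
The function $\sqrt h$ is superharmonic too, so $\mathbb E_z\sqrt{h(y_k)}\le(1-p_0^k/800)\sqrt{h(z)}$ for all $z$. Since $\mathbb P(y_n=y)\le\mathbb E\sqrt{h(y_n)}$, Lemma 3.1 follows. ∎

### 3.3. Separation

*Proof of Proposition 2.5.* We use the absolute logarithmic height and Liouville's inequality [3, §1.5]. The latter implies that two distinct algebraic points of $\mathbf P^1(\mathbb C)$, of bounded degree and of height $O(n)$, are at chordal distance at least $e^{-O(n)}$. Below, the implied constants depend only on $\lambda$, and $A$ is large compared with them.

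Fix $x$ and $n$. If distinct values of $f_w(x)$, $|w|=n$, are always more than $2e^{-An}$ apart, (NC) follows from Lemma 3.1.

Otherwise there are two compositions $g,g'$ of $n$ maps $g_\pm$, and a choice of sign, such that $g(q)$ and $\pm g'(q)$ are distinct and $O(e^{-An})$-close, where $q=\tan x$. The equation $g(z)=\pm g'(z)$ is then given by a non-zero binary quadratic form. Its coefficients lie in $K$ and have height $O(n)$, so one of them has modulus at least $e^{-O(n)}$. Its value at $(\cos x,\sin x)$ is at most $e^{-An+O(n)}$ in modulus. Thus $q$ is within chordal distance $e^{-An/2+O(n)}$ of a root $z$, which has degree at most $2$ over $K$ and height $O(n)$. This root is real, since otherwise it would be too close to $\bar z$.

Put $x^*=\arctan|z|$. For every word $w$ of length $n$,
$$|f_w(x)-f_w(x^*)|\le e^{-An/2+O(n)}.$$
The points $\tan f_w(x^*)$ lie in $K(z)\cup\{\infty\}$ and have height $O(n)$, so distinct ones are at least $e^{-O(n)}$ apart. Hence all words with $|f_w(x)-y|\le e^{-An}$ give the same value of $f_w(x^*)$. Lemma 3.1, applied to the chain started at $x^*$, concludes the proof. ∎

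## 4. Coupling with a modified sequence

In this section we assume (NC). We fix an ergodic stationary measure $\nu$ with $\chi=\chi(\nu)>0$, and put $\kappa=\chi/2$. For $i\in\mathbb Z$, let
$$G_i(C)=\{S_i-S_{i-k}\ge\kappa k-C\ \text{ for all }k\ge0\}.$$

**Proposition 4.1.** *There are $C_0,c_0>0$ such that $\mathbb P_\nu\bigl(x_0\in E,\ G_0(C_0)\bigr)\ge c_0|E|$ for every Borel set $E\subset I$.*

The constants $c_1,c_2,\dots$ and $C_1,C_2,\dots$ below depend only on $\lambda$, $p$ and $\nu$.

### 4.1. Exchangeable words

Put $\varepsilon=\min(\alpha,1)/20$ and $B=A+\chi+\varepsilon$. A word of length $n$ is *regular at $x$* if the trajectory of $x$ along it satisfies
$$|S_i-\chi i|\le\varepsilon n,\qquad d(x_i,\Sigma)\ge e^{-\varepsilon n}\qquad(0\le i\le n).$$
Call $x$ *$n$-good* if the words regular at $x$ have probability at least $1/2$. By the ergodic theorem and (4), the $\mathbb P_\nu$-probability that $\omega_1\dots\omega_n$ is regular at $x_0$ tends to $1$. So does the $\nu$-measure of the $n$-good points.

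Given $\beta\in(0,1)$, round the derivative of a regular word $w$ to
$$\bar D(w)=\operatorname{sign}(f_w'(x))\,e^{\bar S(w)},\qquad\bar S(w)=\beta\bigl\lfloor\beta^{-1}\log|f_w'(x)|\bigr\rfloor .$$
Regular words with the same $\bar D$ form a *class*. There are $O(n/\beta)$ classes.

**Lemma 4.2.** *There is $c_1>0$ such that the following holds for every $\beta$ and all $n$ large in terms of $\beta$. For $x\in I$ and $s\in\mathcal S_n:=[(\chi+3\varepsilon)n,Bn]$, there is a symmetric law $\pi_{x,s}$ on pairs $(w,w')$ of words of length $n$, measurable in $(x,s)$ and with both marginals equal to $\mathbb P$, such that:*

1. *if $w\ne w'$, then almost surely both words are regular at $x$ and in the same class, and*
$$e^{-s-2}\le|f_w(x)-f_{w'}(x)|/|\bar D(w)|\le e^{-s};$$
2. *if $x$ is $n$-good, then $\int_{\mathcal S_n}\pi_{x,s}(w\ne w')\,ds\ge c_1n$.*

*Proof.* For regular $w$ and an integer $l$, let $M_l(w)$ be the probability of the set of words $w'$ in the class of $w$ with $|f_w(x)-f_{w'}(x)|\le e^{-l}$. Put $l_0=\lceil5\varepsilon n\rceil$ and $l_1=\lceil An\rceil$.

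Given $s$, associate to each class the integer $l=\lceil s-\bar S\rceil$. If $l_0\le l<l_1$, and if $w,w'$ in this class satisfy $e^{-l-1}<|f_w(x)-f_{w'}(x)|\le e^{-l}$, set
$$\pi_{x,s}(w,w')=\frac{\mathbb P(w)\mathbb P(w')}{\max(M_l(w),M_l(w'))}.$$
Give no mass to other off-diagonal pairs. The row of $w$ has sum at most $\mathbb P(w)$, and we put the remaining mass on the diagonal. Assertion 1 holds by construction.

For such pairs $M_l(w')\le M_{l-1}(w)$. So the off-diagonal mass in the row of $w$ is at least $\mathbb P(w)b_l(w)$, where $b_l=(M_l-M_{l+1})/M_{l-1}$. For each class, each $l\in[l_0,l_1)$ corresponds to a unit interval of values of $s$, contained in $\mathcal S_n$ when $n$ is large. Write $\mathbb E^*$ for the expectation restricted to regular words. It remains to show that $\mathbb E^*\sum_{l_0\le l<l_1}b_l\ge c_1n$ when $x$ is $n$-good.

Group the regular words according to their class and to the interval containing $f_w(x)$, in a grid of mesh $e^{-l-1}$ or $e^{-l_0}$ respectively. This gives
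$$\mathbb E^*[M_{l-1}/M_{l+1}]\le17,\qquad\mathbb E^*[1/M_{l_0}]=O(ne^{l_0}/\beta).$$
By (NC), $M_{l_1}\le Ae^{-\alpha n}$. With $a_l=\log(M_l/M_{l+1})\ge0$, Jensen's inequality then gives, for large $n$,
$$\mathbb E^*\sum_{l_0\le l<l_1}a_l\ge\tfrac12\bigl(\alpha n-5\varepsilon n-O(\log(n/\beta))\bigr)\ge\alpha n/4 .$$
Put $u=a_{l-1}+a_l$, so that $b_l=e^{-u}(e^{a_l}-1)$ and $e^u=M_{l-1}/M_{l+1}$. For $M\ge1$, the two cases $u\le M$ and $u>M$ show that
$$a_l\le e^Mb_l+Me^{-M}e^u .$$
Choose $M$ with $17AMe^{-M}\le\alpha/8$. Summing over $l$ gives the claim with $c_1=e^{-M}\alpha/8$. ∎

### 4.2. The modified sequence

Fix an integer $m\ge1$. We choose in turn:

- an integer $J$, large in terms of $m$, and $\beta=J^{-3}$;
- an integer $n_J$, large in terms of $m$ and $J$;
- integers $n_{J-1}<\dots<n_1$ with $2\varepsilon n_j>Bn_{j+1}+\Lambda$ for $1\le j<J$;
- a large number $T_0$.

The notation $o(1)$ refers to $T_0\to\infty$.

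Take the stationary process. Independently of it and of each other, take $T$ uniform in $[T_0,2T_0]$, numbers $s_j$ uniform in $\mathcal S_{n_j}$, and fair bits $\zeta_j\in\{0,1\}$, for $1\le j\le J$.

For $u>0$, let $\tau(u)=\min\{i\ge0:S_i\ge u\}$, so that $u\le S_{\tau(u)}\le u+\Lambda$. We have $\tau(2T_0)\le3T_0/\chi$ with probability $1-o(1)$. Also, each set $\{u:\tau(u)=i\}$ has length at most $\Lambda$. Hence, if $\mathcal A_i$ denotes the translate to time $i$ of an event $\mathcal A_0$ of the process,
$$\mathbb P(\mathcal A_{\tau(T-a)})\le\frac{3\Lambda}\chi\,\mathbb P_\nu(\mathcal A_0)+o(1),\tag{5}$$
uniformly for $a\ge0$ bounded.

Put $\tau_j=\tau(T-s_j)$. The $j$-th *block* is the word $w_j=\omega_{\tau_j+1}\dots\omega_{\tau_j+n_j}$. It is *open* if $\tau_j\ge\tau_i+n_i$ for all $i<j$. This is known at time $\tau_j$, and open blocks are disjoint. For an open block, draw $w_j'$ from the conditional law $\pi_{x_{\tau_j},s_j}(\cdot\mid w_j)$, using fresh randomness. For other blocks put $w_j'=w_j$. The block is *active* if $w'_j\ne w_j$.

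Let $\omega^*$ be obtained from $\omega$ by replacing $w_j$ with $w'_j$ in each active block with $\zeta_j=1$. Let $x_i^*,S_i^*$ be the trajectory of $x_0$ along $\omega^*$.

Given everything that precedes an open block, both $w_j$ and $w_j'$ have law $\mathbb P$. Outside the open blocks the letters are fresh. So, conditionally on $x_0$, $T$, $(s_j)$ and $(\zeta_j)$, the letters of $\omega^*$ are i.i.d. with the original law. In particular:

$(\ast)$ *The modified trajectory is a copy of the stationary process at nonnegative times, and it is independent of $T$.*

Let $D_i=f'_{\omega_1\dots\omega_i}(x_0)$, so that $|D_i|=e^{S_i}$. For an active block put
$$\xi_j=e^T\,\frac{f_{w_j'}(x_{\tau_j})-f_{w_j}(x_{\tau_j})}{D_{\tau_j}\,\bar D(w_j)},$$
and put $\xi_j=0$ otherwise. By Lemma 4.2, $e^{-\Lambda-2}\le|\xi_j|\le1$ for active blocks. By the symmetry of $\pi_{x,s}$, each $\xi_j$ has mean zero given the past at time $\tau_j$. Hence $\mathbb E(\sum_j\xi_j)^2\le J$.

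If $w_j$ is regular at $x_{\tau_j}$, then
$$S_i\le T-2\varepsilon n_j+\Lambda\qquad(0\le i\le\tau_j+n_j).\tag{6}$$
By the choice of the $n_j$, this forces $\tau_{j'}>\tau_j+n_j$ for all $j'>j$. So if all blocks are regular, all are open. By (5), this happens with probability at least $1-1/J$ when $n_J$ and $T_0$ are large.

The law of $(T-s_j,s_j)$ is within $o(1)$ of that of $(T,s_j)$ in total variation. By (5), $x_{\tau(T)}$ is $n_j$-good with probability at least $1/2$. Lemma 4.2 therefore shows that each block is active with probability at least
$$\frac{c_1}{2B}-\frac1J-o(1)\ge c_2:=\frac{c_1}{3B}.$$
Consequently, with probability at least $c_2/2$, at least $c_2J/2$ blocks are active.

Let $H_i$ be the event that $G_i(C_1)$ holds and that $d(x_{i-k},\Sigma)\ge e^{-\kappa k/2-C_1}$ for all $k\ge0$. By the ergodic theorem and (4), we can choose $C_1$ so that $\frac{3\Lambda}\chi\mathbb P_\nu(H_0^c)\le c_2/10$. Choose $C_2$ with $C_2^{-2}\le c_2/10$. For a constant $C_3>0$ fixed below, put
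$$T'=T-\tfrac12\log J-C_3,\qquad N=\tau(T').$$
Let $\Omega_0$ be the event on which all the following hold:

- all blocks are regular;
- at least $c_2J/2$ blocks are active;
- $|\sum_j\xi_j|\le C_2\sqrt J$;
- $H_N$ holds and $N\le3T_0/\chi$.

This event is independent of the bits $\zeta_j$. By (5) and Chebyshev's inequality, $\mathbb P(\Omega_0)\ge c_2/5$.

### 4.3. Comparison of the two trajectories

We work on $\Omega_0$. Let $N_1=\tau_J+n_J$ be the end of the last block. By (6),
$$N-N_1\ge\bigl(2\varepsilon n_J-\Lambda-\tfrac12\log J-C_3\bigr)/\Lambda,$$
which is as large as we wish; in particular it exceeds $m$. From $H_N$ we get
$$e^{S_i-T}\le J^{-1/2}e^{\Lambda+C_1-C_3}e^{-\kappa(N-i)},\qquad d(x_i,\Sigma)\ge e^{-\kappa(N-i)/2-C_1}\qquad(i\le N).\tag{7}$$
Put $Z_i=e^T(x_i^*-x_i)/D_i$.

**Lemma 4.3.** *On $\Omega_0$, we have $|Z_{N_1}-\sum_j\zeta_j\xi_j|\le1$ and $|S^*_{N_1}-S_{N_1}|\le1$.*

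*Proof.* Cut $[0,N_1]$ into the $J$ blocks and the gaps preceding them. Suppose that $|Z_i|\le2J$ at the start $i$ of one of these segments, as is true for the first. We apply Lemma 2.2 at $x_i$, with $\delta=2Je^{S_i-T}$ and $\eta=\beta$.

Suppose that the letters of the segment are unchanged. Both hypotheses of Lemma 2.2 follow from (7), because $N-N_1$ is large in terms of $J$. Across the segment, $Z$ is multiplied by a factor in $[e^{-\beta},e^\beta]$, and $S^*-S$ changes by at most $\beta$.

Suppose instead that $w_j$ is replaced by $w_j'$. Then $\delta\le2Je^{\Lambda-s_j}$, and we apply Lemma 2.2 to $w_j'$. This word is regular, so along it $\delta$ times the derivative stays below $2Je^{\Lambda-2\varepsilon n_j}$, while the distance to $\Sigma$ stays above $e^{-\varepsilon n_j}$. Both hypotheses hold because $n_j$ is large. At the end of the block, the difference of the two trajectories is
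$$\bigl[f_{w_j'}(x_i^*)-f_{w_j'}(x_i)\bigr]+\bigl[f_{w_j'}(x_i)-f_{w_j}(x_i)\bigr].$$
The numbers $f'_{w_j}(x_i)$, $f'_{w_j'}(x_i)$ and $\bar D(w_j)$ have the same sign, and their ratios lie in $[e^{-\beta},e^\beta]$. Hence $Z$ becomes $Z(1+O(\beta))+\xi_j(1+O(\beta))$, and $S^*-S$ changes by at most $2\beta$.

Each of the $2J$ segments contributes an error $O(J\beta)$ to $Z$. The total error is $O(1/J)$, which keeps $|Z|\le2J$ and proves the lemma. ∎

Between $N_1$ and $N$ the two sequences have the same letters. Apply Lemma 2.2 at $x_{N_1}$, with $\delta=\sqrt J\,e^{S_{N_1}-T}$ and $\eta=1/2$. By (7), both hypotheses hold if $C_3$ is large in terms of $\Lambda$, $\kappa$ and $C_1$. We fix such a $C_3$. The map
$$\Phi(z)=f_{\omega_{N_1+1}\dots\omega_N}\bigl(x_{N_1}+z\sqrt J\,e^{-T}D_{N_1}\bigr),\qquad-1\le z\le1,$$
is then monotone and does not depend on the bits. It satisfies
$$\Phi(0)=x_N,\qquad\tfrac12e^{-C_3}\le|\Phi'|\le2e^{\Lambda-C_3}.$$
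If $|Z_{N_1}|\le\sqrt J$, then $x_N^*=\Phi(Z_{N_1}/\sqrt J)$. In that case we also have
$$|S_N^*-T'|\le\Lambda+2,\qquad S_N^*-S_{N-k}^*\ge\kappa k-C_1-1\quad(0\le k\le m).\tag{8}$$

### 4.4. Proof of Proposition 4.1

Fix a partition of $I$ into finitely many intervals of length at most $\frac12e^{-C_3}$. One of them, say $U$, satisfies $\mathbb P(\Omega_0,\ x_N\in U)\ge c_3$. On this event $U\subset\Phi([-1,1])$. So, for an interval $E\subset U$, the set $\Phi^{-1}(E)$ is a subinterval of $[-1,1]$ of length at least $\frac12e^{C_3-\Lambda}|E|$.

Condition on everything except the bits. The variable $J^{-1/2}\sum_j\zeta_j\xi_j$ is a sum of independent terms bounded by $J^{-1/2}$. Its mean is at most $C_2/2$ in modulus, and its variance lies between $c_2e^{-2\Lambda-4}/8$ and $1/4$. By the Berry–Esseen theorem, it falls in the middle half of $\Phi^{-1}(E)$ with probability at least $c_4|E|$. This holds for all $E$ with $|E|\ge1/m$, once $J$ is large in terms of $m$. By Lemma 4.3, $Z_{N_1}/\sqrt J$ then lies in $\Phi^{-1}(E)$. Thus
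$$\mathbb P\bigl(x_N^*\in E,\ \text{(8) holds},\ m\le N\le3T_0/\chi\bigr)\ge c_3c_4|E|.$$

Bound the left side by summing over deterministic times $i\in[m,3T_0/\chi]$ in place of $N$. By $(\ast)$, given the modified trajectory, the condition $|S_i^*-T'|\le\Lambda+2$ has probability at most $(2\Lambda+4)/T_0$. Stationarity then gives
$$\mathbb P_\nu\bigl(x_0\in E,\ S_0-S_{-k}\ge\kappa k-C_1-1\text{ for }0\le k\le m\bigr)\ge c_5|E|.$$
The interval $U$ may depend on $m$, but some $U$ occurs for infinitely many $m$. Letting $m\to\infty$, we obtain
$$\mathbb P_\nu\bigl(x_0\in E,\ G_0(C_1+1)\bigr)\ge c_5|E|$$
for all intervals $E\subset U$, hence for all Borel sets $E\subset U$.

Finally, by Lemma 2.3, the sets $f_w(U)$ with $|w|\le m_0$ cover $I$ for some $m_0$. For any Borel set $E\subset I$, one of these words satisfies $|U\cap f_w^{-1}(E)|\ge c_6|E|$, since the maps are Lipschitz. Apply the last bound at time $-|w|$, and ask that the following letters spell $w$. This gives the proposition with $C_0=C_1+1+m_0(\Lambda+\kappa)$. ∎

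## 5. Uniqueness of the exponent

Proposition 4.1 concerns only measures with positive exponent. We now show that such a measure cannot coexist with one of a different type.

**Proposition 5.1.** *Assume (NC). If one ergodic stationary measure has positive exponent, then all of them do.*

*Proof.* Let $\nu$, $\kappa$, $C_0$ and $c_0$ be as in Proposition 4.1, and put $\kappa'=\kappa/2$. Let $W_j$ be the event that $S_i\le\kappa'i+1$ for all $0\le i\le j$. We estimate
$$\mathcal W=\sum_{j\ge1}\int_I\mathbb P_x(W_j)\,dx$$
in two ways.

By Proposition 4.1 and the Markov property, $c_0\mathcal W\le\sum_j\mathbb P_\nu(G_0(C_0)\cap W_j)$. Translate the $j$-th event so that it starts at time $-j$. If the translated events of indices $j>j'$ both occur, then
$$\kappa(j-j')-C_0\le S_{-j'}-S_{-j}\le\kappa'(j-j')+1 .$$
So $j-j'\le(C_0+1)/\kappa'$. Only boundedly many of the translated events can occur together, and $\mathcal W<\infty$.

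Suppose now that an ergodic stationary measure $\nu'$ has $\chi(\nu')\le0$. Consider a trajectory with $S_i\le\kappa'i$ for all $0\le i\le j$. By Lemma 2.2, along the same letters, $W_j$ holds for every starting point in $I$ within
$$\delta_j=\Bigl(4\Lambda\sum_{0\le i<j}e^{S_i}\Bigr)^{-1}$$
of $x_0$. These points form a set of measure at least $\delta_j$.

Average over $\mathbb P_{\nu'}$ and translate time by $j$. Put $a_j=e^{S_{-j}}$, and let $\mathcal R$ be the set of $j\ge0$ such that $a_je^{\kappa'j}\ge a_ie^{\kappa'i}$ for all $0\le i\le j$. We obtain
$$\mathcal W\ge\frac1{4\Lambda}\,\mathbb E_{\nu'}\sum_{j\in\mathcal R,\ j\ge1}\frac{a_j}{a_1+\dots+a_j}.\tag{9}$$

Almost surely $\sum_ja_j=\infty$. This is clear if $\chi(\nu')<0$. If $\chi(\nu')=0$, it follows from Atkinson's theorem [1]: the ergodic sums of an integrable function with mean zero almost surely return arbitrarily close to $0$ infinitely often.

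If $j$ is the last element of $\mathcal R$ not exceeding $i$, then $a_i\le a_je^{-\kappa'(i-j)}$. Hence
$$\sum_{i\le n}a_i\le(1-e^{-\kappa'})^{-1}\sum_{j\in\mathcal R,\ j\le n}a_j\qquad\text{for all }n.$$
In particular $\sum_{j\in\mathcal R}a_j=\infty$. By the Abel–Dini theorem, a divergent positive series still diverges when each term is divided by the corresponding partial sum. So the series in (9) diverges almost surely, which contradicts $\mathcal W<\infty$. ∎

*Proof of Theorem 2.6.* If all ergodic stationary measures have exponent $0$, so do all stationary measures. If one has negative exponent, Lemma 2.4 applies.

Otherwise, by Propositions 5.1 and 4.1, every ergodic stationary measure dominates a positive multiple of Lebesgue measure. Distinct ergodic measures are mutually singular, so there is only one, say $\nu$. The transition operator maps the absolutely continuous part $\nu_{ac}$ to an absolutely continuous measure of the same mass which is dominated by $\nu$. Hence $\nu_{ac}$ is stationary. It is non-zero, so $\nu=\nu_{ac}$. ∎

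## 6. Variations of the exponent

For $(\lambda,p)\in(0,2)\times[0,1]$, let $\chi^+$ and $\chi^-$ be the largest and smallest exponents of stationary measures. Stationarity is a closed condition on $(\lambda,p,\nu)$, and the exponent is continuous in these variables. So $\chi^+$ is upper semicontinuous and $\chi^-$ is lower semicontinuous.

### 6.1. Variations with $p$

For admissible $\lambda$ we have $\chi^+=\chi^-=-2\gamma_{p,\lambda}$ on $(0,1)$, so $\gamma_{p,\lambda}$ is continuous in $p$. No $\lambda_k$ is admissible. The next two propositions therefore complete the proof of Theorem 1.1.

**Proposition 6.1.** *If $\lambda\in(0,2)$ is not one of the $\lambda_k$, then $\chi^->0$ for all small $p$.*

*Proof.* By semicontinuity it suffices to treat $p=0$. We use an algebraic form of the shrinking circles of [11, §6.2]. The positive definite form $\mathcal N(a,b)=a^2-\lambda ab+b^2$ satisfies
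$$\mathcal N(b,|\lambda b-a|)=\mathcal N(a,b)-2\lambda b\max(a-\lambda b,0).$$
So every $f_L$-invariant measure has $\chi\ge0$. Equality forces its support to lie in $\{q=0\}\cup\{q\ge1/\lambda\}$, where $f_L$ coincides with $\rho$. In that case a forward orbit of the rotation by $\theta$ avoids the open arc $(\pi-\theta,\pi)$, which has length $\theta$. It must land on both endpoints at each turn, so $\pi/\theta$ is an integer. ∎

**Proposition 6.2.** *For every $\lambda\in(0,2)$ and $1/2\le p<1$, there is a unique stationary measure, and its exponent is negative.*

*Proof.* On $L^2(I)$, define $\mathcal U_w\psi=|f_w'|^{1/2}\,\psi\circ f_w$ and $\mathcal U=p\,\mathcal U_R+(1-p)\,\mathcal U_L$. Let $I_-=\{q<\lambda\}$. Both maps cover $I\setminus I_-$ once. The set $I_-$ is covered twice by $f_L$ and not at all by $f_R$. For a unit vector $\psi$ with $\|\psi\mathbf 1_{I_-}\|^2=t$, we get $\|\mathcal U_R\psi\|^2=1-t$ and $\|\mathcal U_L\psi\|^2=1+t$. Hence
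$$\|\mathcal U\psi\|^2=1-(2p-1)t-p(1-p)\|\mathcal U_R\psi-\mathcal U_L\psi\|^2\le1.$$
If the left side is close to $1$, then $\mathcal U_R\psi$ and $\mathcal U_L\psi$ are both close to $\mathcal U\psi$, and $t$ is close to $0$.

By Lemma 2.3, choose $m$ such that the sets $f_w^{-1}(I_-)$, $|w|\le m$, cover $I$. Suppose that unit vectors $\psi_k$ satisfy $\|\mathcal U^{m+1}\psi_k\|\to1$. The preceding observation applies to $\mathcal U^j\psi_k$ for each $j\le m$. So, for $|w|\le m$,
$$\mathcal U^m\psi_k-\mathcal U_w\,\mathcal U^{m-|w|}\psi_k\to0,\qquad\mathbf 1_{I_-}\,\mathcal U^{m-|w|}\psi_k\to0 .$$
Thus $\mathcal U^m\psi_k$ tends to $0$ in $L^2$ of each set $f_w^{-1}(I_-)$, hence in $L^2(I)$. This is a contradiction, so $\|\mathcal U^{m+1}\|<1$.

It follows that $\int_I\mathbb E_x\,e^{S_n/2}\,dx=\langle\mathcal U^n1,1\rangle$ decays exponentially. By the Borel–Cantelli lemma, $\limsup S_n/n<0$ almost surely for almost every $x$. Lemma 2.1 and the ergodic decomposition give an ergodic stationary measure with negative exponent, and Lemma 2.4 applies. ∎

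### 6.2. Variations with $\lambda$

*Proof of Theorem 1.3.* For $m\ge2$, let $O_m$ be the set of $\lambda$ such that $\chi^+-\chi^-<1/m$ for all $p\in[1/m,1-1/m]$. This set is open, by semicontinuity and compactness. It contains every rational $\lambda\ne1$ in $(0,2)$, by Proposition 2.5 and Theorem 2.6. So $\bigcap_mO_m$ is a dense $G_\delta$ set on which $\chi^+=\chi^-$ for all $p\in(0,1)$. Lemma 2.1 and (2) conclude the proof. ∎

### 6.3. The Hecke values

*Proof of Corollary 1.2.* One direction is Theorem 1.1. The other comes from [11, §6], as follows. Let $\lambda=\lambda_k$ and $0<p<1/k$. The word $RL^{k-1}$ acts as the identity on nonnegative vectors. After deleting these patterns, $\omega_1\dots\omega_{n_j}$ reduces to $L^j$ along a random sequence of times with $j/n_j\to1-kp$ almost surely.

The vector $(0,1)$ is periodic under the action of $L$. The vector $(\phi,1)$, with $\phi=(\lambda+\sqrt{\lambda^2+4})/2$, is divided by $\phi$ at each application of $L$. Along $(n_j)$, these two initial values give the different rates $0$ and $-(1-kp)\log\phi$. ∎
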